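\documentclass[preprint,10pt,sort&compress]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\D}{\mathsf D}
\newcommand{\Cc}{\mathsf C}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\Lg}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\Pp}{\mathbb P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{frontmatter}
\title{Stabilization-free virtual element methods for incompressible finite elasticity based on nonlinear finite element interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

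\begin{abstract}
We construct virtual element methods of every order $k\ge1$ for incompressible and nearly incompressible finite elasticity on polygonal and polyhedral meshes. They contain no stabilization term and no tunable parameter, and we prove that they neither lock nor create spurious instabilities. The virtual function is replaced by an explicit finite element interpolant that depends \emph{nonlinearly} on the degrees of freedom, through the mean deformation gradient of each cell. Near any nondegenerate $W^{2,\infty}$ equilibrium satisfying a G{\aa}rding inequality, and on all sufficiently fine meshes, the scheme has exactly one solution in a mesh-independent neighbourhood. This solution converges with optimal order, uniformly in the bulk modulus, and has the Morse index of the exact equilibrium. The stored energy need not be polyconvex. The theorem includes the lowest order in three dimensions, with one pressure per cell, and needs no elliptic regularity at the edges and corners of the domain. For that order we also prove that every linear interpolation produces at least $ch^{-d}$ spurious unstable modes in a neo-Hookean example.
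\end{abstract}
\end{frontmatter}

\section{Introduction}

\subsection{Background}

The virtual element method (VEM) \cite{basic} combines a polynomial consistency term with a stabilization whose form and size are left to the user. Stabilization-free VEMs remove this choice, either by projecting the gradient onto a richer space \cite{BBM,CHW} or by passing to a piecewise polynomial on a submesh \cite{LMZ,ZZZM}. Our starting point is the work of Zhao, Zhu, Zhang and Mao \cite{ZZZM}. They construct a computable, polynomial-preserving and norm-equivalent finite element (FE) interpolation, and insert the interpolant into the weak form of a reaction--diffusion equation. They recommend the resulting scheme for nonlinear problems, but their analysis is linear, as is its extension to the Stokes equations \cite{ZZZH}.

The choice of stabilization is especially delicate in nearly incompressible finite elasticity. Too much of it causes locking and too little causes hourglass patterns. The rules in use depend on the material and often on the deformation \cite{CBP,WRRH,EP}. Stabilization-free variants have been studied numerically \cite{XPW}, and error estimates are available for nonlinear laws at small strain \cite{BLM}.

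Removing the stabilization does not settle the matter, because classical elements have a related defect. Under large loads, locking-free elements can lose stability while the body is still stable \cite{WR,A05}. Auricchio et al.\ \cite{A10} traced this to the inexact enforcement of the linearized volume constraint. Their later study with Taylor and Wriggers \cite{A13} left a general cure as an open problem. Recent proposals include a Petrov--Galerkin enhanced strain element \cite{PB} and four-field mixed methods \cite{FNSZ,BLR}. These are supported by computations and by analyses of linearized problems. The abstract theories \cite{BRR,LT} give convergence once the discrete linearization is uniformly well posed, but this is the point at issue.

\textit{To our knowledge, no published polytopal method has been proved to be free of both locking and spurious instabilities at finite strain. We give such a method, without any parameter.}

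\subsection{New strategy: interpolation adapted to the deformation}

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded Lipschitz polytopal domain, not necessarily convex. Its boundary is divided into finitely many closed flat polytopal \emph{facets}, and $\Gamma_D$ is a nonempty union of facets. We write $(\cdot,\cdot)_S$, $\|\cdot\|_S$, $\|\cdot\|_{\infty,S}$ and $|\cdot|_{j,S}$ for the $L^2$ product, the $L^2$ and $L^\infty$ norms and the $H^j$ seminorm on $S\cap\Omega$, and drop $S$ if $S=\Omega$. Put
$$H_D=\{w\in H^1(\Omega)^d;\ w|_{\Gamma_D}=0\},\qquad X=H_D\times L^2(\Omega).$$
For a pair $U=(u,r)$ let $\D U=(\nabla u,r)$. The norm of $X$ is $\|\D U\|$.

The stored energy $\Psi$ is any $C^3$ function on the matrices of positive determinant. The volumetric function $\Theta\in C^3(0,\infty)$ satisfies $\Theta(1)=0$ and $\Theta'>0$. The number $\varepsilon\ge0$ is the reciprocal bulk modulus, and $\ell\in(H^1(\Omega)^d)'$ is a dead load. Set
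$$\Lg(y,p)=\int_\Omega\Phi(\nabla y,p)\,\mathrm dx-\ell(y),\qquad \Phi(F,p)=\Psi(F)+p\,\Theta(\det F)-\frac\varepsilon2p^2 .$$
An \emph{equilibrium} is a pair $(y,p)$ with prescribed values $y=y_D$ on $\Gamma_D$ such that $\Lg'(y,p)$ vanishes on $X$. With $\mathbb B=\Phi''(\nabla y,p)$, the second variation in the directions $U=(u,r)$ and $V=(w,s)$ is
$$\B(U,V)=(\mathbb B\,\D U,\D V)=a(u,w)+(\Cc:\nabla u,s)+(\Cc:\nabla w,r)-\varepsilon(r,s),$$
where $a(u,w)=(\partial_F^2\Phi(\nabla y,p)\nabla u,\nabla w)$ and $\Cc=\Theta'(\det\nabla y)\cof\nabla y$. Stability is governed by the form
\begin{equation}\label{eq:E}
\E(w)=\sup_{s\in L^2(\Omega)}\B((w,s),(w,s)),\qquad w\in H_D .
\end{equation}
For $\varepsilon>0$ it equals $a(w,w)+\varepsilon^{-1}\|\Cc:\nabla w\|^2$. For $\varepsilon=0$ it equals $a(w,w)$ if $\Cc:\nabla w=0$, and $+\infty$ otherwise. The \emph{Morse index} is the largest dimension of a subspace on which $\E$ is negative definite. The equilibrium is \emph{stable} if $\E$ is positive definite.

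A mixed method controls only $Q(\Cc:\nabla w)$, where $Q$ projects onto the discrete pressures. The form $a$ may be strongly negative on fields for which $\Cc:\nabla w$ is large but has zero projection. These fields are the spurious modes. Divergence-free Stokes elements exclude them when $\nabla y=I$. In general, however, the relevant divergence is $\tr((\nabla y)^{-1}\nabla w)$, and it changes with the unknown.

We therefore let the interpolation change with the unknown. Let $v$ be the linear FE interpolant of a virtual function, and let $F_K$ be its mean gradient on a cell $K$. We use
$$\J(v)|_K=v-F_K\,R_K(1-Q)\dv(F_K^{-1}v),$$
where $R_K$ is a fixed right inverse of the divergence with values in interior bubbles. The trial functions now form a curved manifold in $H^1(\Omega)^d$. On its tangent spaces the weak constraint implies the pointwise one, up to an error that vanishes with the mesh size. No unknown is added and no local nonlinear problem is solved.

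\subsection{Summary of the present work}

Section \ref{sec:scheme} defines the scheme and states the main result, Theorem \ref{thm:main}. Section \ref{sec:interp} constructs the interpolation, Section \ref{sec:lin} treats the linearized problem, and Section \ref{sec:proof} proves the theorem. Section \ref{sec:compare} shows that no linear interpolation can replace $\J$ at the lowest order.

Several ingredients are borrowed. The scalar space is that of \cite{ZZZM}. Correcting the divergence by interior bubbles is the device of Guzm\'an and Neilan \cite{GN} for the Stokes problem. The $\bar F$ method \cite{Fbar} also modifies the volumetric strain using one deformation gradient per cell, but its modified field is not a gradient. We use the duality argument of Schatz \cite{Schatz}, localization in the manner of Nitsche and Schatz \cite{NS}, and a contraction argument as in \cite{BRR}.

The new ingredients are the map $\J$ and the $L^4$ estimate of Lemma \ref{lem:L4}. The latter is needed because, for $k=1$, an $\mathcal O(h)$ energy error does not keep the discrete gradient near the exact one. The usual remedy is a maximum-norm estimate based on elliptic regularity \cite{DR}. Such regularity can fail on polyhedra, and Lemma \ref{lem:L4} does not require it.

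\section{The stabilization-free VEM}\label{sec:scheme}

\subsection{Meshes and notation}

The meshes $\mathcal T_h$ satisfy the assumptions of \cite{ZZZM} and are quasi-uniform, with largest cell diameter $h$. Thus cells and their flat faces are star-shaped with respect to balls of radius comparable to $h$, and edges have length comparable to $h$. The simplicial submeshes $\mathcal T_K$ form a conforming, shape-regular mesh of simplices of size comparable to $h$. Each boundary face lies in a facet. ``Face'' always means a face of dimension $d-1$.

Fix $k\ge1$. Let $P_h$ consist of the functions that belong to $\Pp_{k-1}(K)$ on each cell. Let $Q$ and $Q_0$ be the $L^2$ projections onto $P_h$ and onto cellwise constants. Both act componentwise.

Let $W_h=\widetilde J_hV_h$ be the image of the scalar conforming virtual element space under the interpolation of \cite[Sections 4.1, 4.2 and Remark 4.1]{ZZZM}. We identify a virtual function with its image. The degrees of freedom (DoFs) are the vertex values and the scaled moments of degree at most $k-2$ on edges, faces and cells. If $k=1$, we add the mean on each face as a DoF. For that face we add to $W_h$ the product of the $d$ submesh hat functions of one of its subfaces. We use only the following properties.
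\begin{itemize}
\item[\bf W1] $\Pp_k(K)\subset W_h(K)$, and the members of $W_h(K)$ are continuous and of degree at most $k+d-1$ on each simplex of $\mathcal T_K$.
\item[\bf W2] The DoFs are unisolvent and include all face means. The trace on a face is determined by the DoFs on the closed face, in the same way from both sides.
\item[\bf W3] The basis dual to the DoFs is uniformly bounded in $L^\infty$.
\end{itemize}
For {\bf W3}, note that $\widetilde J_hv$ is prescribed by DoFs of $v$ and by values and moments of its polynomial projections. The integration by parts formulas that compute these projections bound them by the DoFs.

Let $I_h$ be the interpolation onto $W_h$ defined by the DoFs. By {\bf W2},
\begin{equation}\label{eq:mean}
Q_0\nabla I_hw=Q_0\nabla w .
\end{equation}
We set $W_{h,D}=W_h^d\cap H_D$ and $X_h=W_{h,D}\times P_h$.

By a \emph{piecewise polynomial} we mean one whose degree is bounded in terms of $k$, on the mesh obtained by splitting each simplex of $\mathcal T_K$ at its barycenter. For such functions we use inverse inequalities, in particular $\|g\|_{\infty,K}\sim h^{-d/2}\|g\|_K$, without comment.

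The constants hidden in $\lesssim$, $\sim$ and $\mathcal O(\cdot)$ depend only on $k$, $\Omega$ and its facets, $\Gamma_D$, $\Psi$, $\Theta$, the mesh constants and the number $M$ introduced below. We write $\alpha\lessapprox\beta$ if $\alpha\lesssim|\log h|^m\beta$ for a fixed $m$.

\subsection{The discrete problem}

Let $\mathcal D_K$ consist of the functions that have degree at most $k+d-2$ on each simplex of $\mathcal T_K$ and are orthogonal to $\Pp_{k-1}(K)$. We fix a linear operator $R_K$ on $\mathcal D_K$ with the following properties; one is constructed in Lemma \ref{lem:R}.
\begin{itemize}
\item[\bf A1] $R_Kg$ is a piecewise polynomial in $H_0^1(K)^d$, orthogonal to $\Pp_{k-2}(K)^d$.
\item[\bf A2] $\dv R_Kg=g$.
\item[\bf A3] $\|\nabla R_Kg\|_K\lesssim\|g\|_K$.
\end{itemize}
For an invertible matrix $A$ and $v,w\in W_h(K)^d$ define
\begin{equation}\label{eq:J}
J_Aw=w-A\,R_K\tr\big(A^{-1}(1-Q)\nabla w\big),\qquad \J(v)|_K=J_{F_K(v)}v ,
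\end{equation}
where $F_K(v)=(Q_0\nabla v)|_K$. The discrete Lagrangian is
$$\Lg_h(v,q)=\Lg(\J(v),q),\qquad (v,q)\in W_h^d\times P_h .$$
It is defined where all $F_K(v)$ are invertible and $\det\nabla\J(v)$ is bounded below by a positive number. The scheme seeks $(v_h,p_h)$ such that $v_h$ has the DoFs of $y_D$ on $\Gamma_D$ and
\begin{equation}\label{eq:scheme}
\Lg_h'(v_h,p_h)[\eta]=0,\qquad\forall\eta\in X_h .
\end{equation}
The discrete deformation is $y_h=\J(v_h)$. Discrete stability and the discrete Morse index are defined through
$$\E_h(w)=\sup_{s\in P_h}\Lg_h''(v_h,p_h)[(w,s),(w,s)],\qquad w\in W_{h,D}.$$

\begin{remark}
The interpolation is explicit. If $v=\sum_i\varphi_iv_i$ on $K$ with $v_i\in\mathbb R^d$, then
$$\J(v)=\sum_i\varphi_iv_i-F_K\sum_{i,j}(F_K^{-1}v_i)_j\,R_K(1-Q)\partial_j\varphi_i .$$
The bubbles $R_K(1-Q)\partial_j\varphi_i$ depend only on the mesh and are computed once. Also $\J(Av+c)=A\J(v)+c$ for invertible $A$ and $c\in\mathbb R^d$, so the scheme inherits frame indifference from $\Psi$.
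\end{remark}

\subsection{Convergence and exact stability range}

We consider an equilibrium $(y,p)$ that satisfies the following conditions for some $M\ge1$.
\begin{itemize}
\item[\bf H1] (Regularity) $\|y\|_{W^{2,\infty}}+\|p\|_{W^{1,\infty}}\le M$, $\det\nabla y\ge M^{-1}$ and $0\le\varepsilon\le M$.
\item[\bf H2] (G{\aa}rding inequality) There is $\gamma\in[0,M]$ with $\gamma\varepsilon\le1$ such that
$$a(w,w)+\gamma\|\Cc:\nabla w\|^2+M\|w\|^2\ge M^{-1}\|\nabla w\|^2,\qquad\forall w\in H_D .$$
\item[\bf H3] (Nondegeneracy) $\displaystyle\|\D U\|\le M\sup_{0\ne V\in X}\frac{\B(U,V)}{\|\D V\|}$ for all $U\in X$.
\end{itemize}

\begin{remark}
These conditions concern only the continuous problem, and $\gamma$ does not enter the scheme. Suppose that $\varepsilon=0$, that $w\mapsto\Cc:\nabla w$ maps $H_D$ onto $L^2(\Omega)$, and that $a$ is coercive on the kernel of this map. Then {\bf H3} is Brezzi's theorem, and {\bf H2} follows by splitting $w$ along the kernel and its complement. Both conditions persist, with a larger $M$, under small $L^\infty$ perturbations of $(\nabla y,p,\varepsilon)$. They also admit unstable equilibria.
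\end{remark}

Let $\mu_1\le\mu_2\le\cdots$ and $\mu_{1,h}\le\mu_{2,h}\le\cdots$ be the eigenvalues of $\E$ and $\E_h$ with respect to $\|w\|^2$. Each form is taken on the subspace where it is finite.

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$ and $k\ge1$, and assume {\bf H1}--{\bf H3}. There are $h_0,\delta>0$ and a function $\varrho$ with $\varrho(h)\to0$ as $h\to0$ such that the following holds for $h\le h_0$.
\begin{itemize}
\item[(i)] The scheme \eqref{eq:scheme} has exactly one solution with $\|\nabla(v_h-y)\|_\infty+\|p_h-p\|_\infty\le\delta$. It satisfies
$$\|\nabla(y-y_h)\|_\infty+\|p-p_h\|_\infty\lessapprox h^{2-d/2}.$$
\item[(ii)] For each integer $1\le j\le k$ for which the right-hand side is finite,
$$\|\nabla(y-y_h)\|+\|p-p_h\|\lesssim h^j\big(|y|_{j+1}+|p|_j\big).$$
\item[(iii)] The discrete and continuous Morse indices are equal. No eigenvalue is zero, and $|\mu_{i,h}^{-1}-\mu_i^{-1}|\le\varrho(h)$ whenever both are defined. In particular, $(v_h,p_h)$ is stable if and only if $(y,p)$ is stable.
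\end{itemize}
The quantities $h_0$, $\delta$ and $\varrho$ have the same dependence as the hidden constants. In particular, they depend on $\varepsilon$ only through $M$.
\end{theorem}

Part (i) excludes spurious equilibria in a neighbourhood that does not shrink with $h$. Part (ii) excludes locking, and part (iii) excludes both spurious and missed instabilities. The stability range in the sense of \cite{A05,A13} is therefore recovered in the limit.

\begin{corollary}
Fix $\varepsilon$. Let $(y_t,p_t)$, $0\le t\le1$, be equilibria for data depending on $t$, and let them be continuous in $t$ in $W^{2,\infty}\times W^{1,\infty}$. Suppose that {\bf H1}--{\bf H3} hold for each $t\ne t_*$, and that the equilibria are stable for $t<t_*$ and unstable for $t>t_*$. Then for every $\tau>0$ and all sufficiently small $h$, the discrete solution exists for $|t-t_*|\ge\tau$. It is stable for $t\le t_*-\tau$ and unstable for $t\ge t_*+\tau$.
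\end{corollary}

\begin{proof}
By perturbation, one value of $M$ serves near each $t\neq t_*$. By compactness, one value serves for all $|t-t_*|\ge\tau$. Apply Theorem \ref{thm:main}.
\end{proof}

\section{The nonlinear interpolation}\label{sec:interp}

\subsection{Construction of the bubbles}

We use the following result \cite[Theorem 3.1]{GN}. Let $T$ be a simplex split at its barycenter, and let $g$ have zero mean and degree at most $m-1$ on each piece. Then $g=\dv z$ for some $z\in H_0^1(T)^d$ of degree at most $m$ on each piece, with $\|\nabla z\|_T\le C\|g\|_T$. The constant depends only on $m$ and the shape regularity. Choosing $z$ with least $\|\nabla z\|_T$ makes it linear in $g$.

\begin{lemma}\label{lem:R}
There is a linear operator $R_K$ satisfying {\bf A1}--{\bf A3}.
\end{lemma}

\begin{proof}
Fix a spanning tree of the face-adjacency graph of $\mathcal T_K$. Since $\int_Kg=0$, there are unique fluxes through the faces of the tree for which the outflow from each simplex $T$ is $\int_Tg$. Each flux is bounded by $\|g\|_{L^1(K)}$. Realize the fluxes by a combination $z_1\in H^1_0(K)^d$ of the normal face bubbles of degree $d$ from \cite{BR}. Scaling gives $\|\nabla z_1\|_K\lesssim\|g\|_K$.

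Apply the result above to $g-\dv z_1$ on each simplex, and add the outcome to $z_1$. This gives $z\in H_0^1(K)^d$ with $\dv z=g$ and $\|\nabla z\|_K\lesssim\|g\|_K$. Moreover $(z,\nabla q)_K=-(g,q)_K=0$ for $q\in\Pp_{k-1}(K)$. If $k\le2$, take $R_Kg=z$.

For $k\ge3$, fix $T\in\mathcal T_K$ and let $b_T$ be the product of its barycentric coordinates. On the quotient $\Pp_{k-2}(K)^d/\nabla\Pp_{k-1}(K)$, the quantity $h\|b_T\curl\phi\|_T$ is a norm. By scaling, it is uniformly equivalent to the quotient $L^2(K)$ norm. Solve
$$(b_T^2\curl\phi,\curl\psi)_T=(z,\psi)_K,\qquad\forall\psi\in\Pp_{k-2}(K)^d .$$
Then $\|\curl\phi\|_T\lesssim h\|z\|_K$. Let $z_2=\curl^*(b_T^2\curl\phi)\in H_0^1(T)^d$, where $\curl^*$ is the formal adjoint. This field is divergence-free and has the same moments as $z$ against $\Pp_{k-2}(K)^d$. Also $\|\nabla z_2\|_T\lesssim h^{-1}\|z\|_K\lesssim\|g\|_K$. Take $R_Kg=z-z_2$.
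\end{proof}

\subsection{Properties of the interpolation}

In this subsection $A$ ranges over a fixed compact set of invertible matrices.

\begin{lemma}\label{lem:JA}
The operator $J_A$ preserves $\Pp_k(K)^d$, the trace on $\partial K$ and all DoFs. For $w\in W_h(K)^d$,
\begin{gather}
\tr(A^{-1}\nabla J_Aw)=Q\tr(A^{-1}\nabla w),\label{eq:div}\\
\|\nabla J_Aw\|_K\sim\|\nabla w\|_K,\qquad\|J_Aw-w\|_K\lesssim h\|\nabla w\|_K .\label{eq:equiv}
\end{gather}
\end{lemma}

\begin{proof}
If $w\in\Pp_k(K)^d$, then $(1-Q)\nabla w=0$. The statements on traces and DoFs follow from {\bf A1}, and \eqref{eq:div} follows from {\bf A2}. The upper bounds follow from {\bf A3} and the Friedrichs inequality. Finally $w=I_hJ_Aw$. If $c$ is the mean of $J_Aw$, then {\bf W3} gives
$$\|\nabla w\|_K\lesssim h^{d/2-1}\|J_Aw-c\|_{\infty,K}\lesssim\|\nabla J_Aw\|_K .\qedhere$$
\end{proof}

\begin{lemma}\label{lem:der}
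Let $v,w,w'\in W_h(K)^d$, and let $\vartheta=\|\nabla v-A\|_{\infty,K}$ be sufficiently small. Then $\J''(v)[w,w']\in H_0^1(K)^d$, and
\begin{gather*}
\|\nabla\J(v)-A\|_{\infty,K}\lesssim\vartheta,\qquad\|\nabla(\J'(v)w-J_Aw)\|_K\lesssim\vartheta\|\nabla w\|_K,\\
\|\nabla\J''(v)[w,w']\|_{L^1(K)}\lesssim\|\nabla w\|_K\|\nabla w'\|_K .
\end{gather*}
\end{lemma}

\begin{proof}
Write $J_Fw=w-N(F)w$. The operator $N(F)$ takes values in $H_0^1(K)^d$ and is smooth in $F$ near $A$. By {\bf A3}, its derivatives of order $j\le2$ satisfy
$$\|\nabla N^{(j)}(F)[H_1,\dots,H_j]w\|_{\infty,K}\lesssim|H_1|\cdots|H_j|\,\|(1-Q)\nabla w\|_{\infty,K}.$$
With $F=F_K(v)$, $H=F_K(w)$ and $H'=F_K(w')$, we have
\begin{align*}
\J'(v)w&=w-N(F)w-N'(F)[H]v,\\
\J''(v)[w,w']&=-N'(F)[H']w-N'(F)[H]w'-N''(F)[H,H']v .
\end{align*}
The estimates follow from $|F-A|\le\vartheta$, $\|(1-Q)\nabla v\|_{\infty,K}\lesssim\vartheta$ and the inverse inequalities.
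\end{proof}

\subsection{Interpolation estimates}

From here to the end of Section \ref{sec:proof}, we assume {\bf H1}--{\bf H3} and take $h$ sufficiently small. Put $\bar F=Q_0\nabla y$, so that $\|\nabla y-\bar F\|_\infty\lesssim h$. Define, cell by cell,
$$\bar J(w,s)=(J_{\bar F}w,s),\qquad \Pi_h(w,s)=(J_{\bar F}I_hw,Qs),$$
and let $\widetilde X_h=\bar JX_h\subset X$. These objects are used only in the analysis. If $(w,s)\in X$ and $w$ is continuous, then $\Pi_h(w,s)\in\widetilde X_h$.

The operator $\Pi_h$ reproduces $\Pp_k(K)^d\times\Pp_{k-1}(K)$. The embedding $H^2\subset C^0$, {\bf W3}, \eqref{eq:equiv} and the Bramble--Hilbert lemma give, for $1\le j\le k$,
\begin{equation}\label{eq:approx}
\begin{split}
\|\D(V-\Pi_hV)\|_K&\lesssim h^j|\D V|_{j,K},\\
\|\D(V-\Pi_hV)\|_{\infty,K}&\lesssim h\|\nabla\D V\|_{\infty,K}.
\end{split}
\end{equation}

A \emph{cutoff of scale $\rho$} is a smooth function $\chi$ with $|\nabla^j\chi|\lesssim\rho^{-j}$ for $j\le2$.

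\begin{lemma}\label{lem:super}
Let $\chi$ be a cutoff of scale $\rho\ge h$, and let $V=(w,s)\in\bar J(W_h^d\times P_h)$. Then
$$\|\D(1-\Pi_h)(\chi V)\|_K\lesssim\frac h\rho\big(\|\D V\|_K+\rho^{-1}\|w\|_K\big).$$
\end{lemma}

\begin{proof}
Since $\Pi_hV=V$, we may replace $\chi$ by $\chi_0=\chi-Q_0\chi$, which is $\mathcal O(h/\rho)$ on $K$. This gives the bound for the pressure. For $\chi_0Q_0w$ use \eqref{eq:approx} with $j=1$. The remaining part $\chi_0(w-Q_0w)$ has gradient bounded by $C(h/\rho)\|\nabla w\|_{\infty,K}$, and $J_{\bar F}I_h$ is bounded in the $W^{1,\infty}(K)$ seminorm.
\end{proof}

\section{The linearized problem}\label{sec:lin}

\subsection{Discrete well-posedness}

Since $\B$ is symmetric, {\bf H3} makes it an isomorphism from $X$ to $X'$. For $f\in L^2(\Omega)^d$, let $U_f\in X$ solve $\B(U_f,(w,s))=(f,w)$ for all $(w,s)\in X$. There is a function $\kappa$, with $\kappa(h)\to0$ and common to all equilibria with the given $M$, such that
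\begin{equation}\label{eq:kappa}
\inf_{V\in\widetilde X_h}\|\D(U_f-V)\|\le\kappa(h)\|f\| .
\end{equation}
Indeed, the fields $\mathbb B$ are uniformly bounded and Lipschitz, so they form a precompact subset of $L^\infty$. By {\bf H3}, the solution operator depends on $\mathbb B$ in a Lipschitz way. The unit ball of $L^2$ is precompact in $X'$. Hence all the solutions with $\|f\|\le1$ form a precompact subset of $X$. Cover it by finitely many small balls centered at smooth members of $X$, and apply \eqref{eq:approx} to the centers.

\begin{lemma}\label{lem:infsup}
Every $U=(u,r)\in\widetilde X_h$ satisfies
\begin{gather}
a(u,u)+\gamma\|Q(\Cc:\nabla u)\|^2+M\|u\|^2\ge(2M)^{-1}\|\nabla u\|^2,\label{eq:garding}\\
\|\D U\|\lesssim\sup_{0\ne V\in\widetilde X_h}\frac{\B(U,V)}{\|\D V\|}.\label{eq:infsup}
\end{gather}
\end{lemma}

\begin{proof}
Let $\bar\Cc=\Theta'(\det\bar F)\cof\bar F$. On each cell this is a multiple of $\bar F^{-T}$, so $\bar\Cc:\nabla u\in P_h$ by \eqref{eq:div}. Since $|\Cc-\bar\Cc|\lesssim h$, we get
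$$\|(1-Q)(\Cc:\nabla u)\|\lesssim h\|\nabla u\| .$$
Now \eqref{eq:garding} follows from {\bf H2}. To prove \eqref{eq:infsup}, denote its supremum by $\nu$.

\emph{Step 1: a Fortin operator.} Given $w\in H_D$, let $w^0\in W_{h,D}$ have the face and cell moments of $w$. Take its remaining DoFs from the piecewise linear Scott--Zhang interpolant \cite{SZ} of $w$ on the submesh, chosen to vanish on $\Gamma_D$. The trace and Poincar\'e inequalities and {\bf W3} give $\|\nabla w^0\|\lesssim\|\nabla w\|$. The function $g=\tr(\bar F^{-1}\nabla(w-w^0))$ has zero mean on each cell.

On $K$, choose $\phi\in\Pp_{k-1}(K)$ with $(\nabla\phi,\nabla q)_K=-(g,q)_K$ for all $q\in\Pp_{k-1}(K)$. Let $z\in W_h(K)^d$ vanish on $\partial K$ and have the cell moments of $\nabla\phi$; for $k=1$ this means $z=0$. Then $Q\dv z=Qg$ and $\|\nabla z\|_K\lesssim h^{-1}\|\nabla\phi\|_K\lesssim\|g\|_K$. By \eqref{eq:div}, the field $\widetilde w=J_{\bar F}(w^0+\bar Fz)$ satisfies
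$$(\widetilde w,0)\in\widetilde X_h,\qquad Q(\bar\Cc:\nabla(w-\widetilde w))=0,\qquad\|\nabla\widetilde w\|\lesssim\|\nabla w\| .$$

\emph{Step 2: the pressure.} Testing with $(0,s)$, $s\in P_h$, gives
\begin{equation}\label{eq:constraint}
\|Q(\Cc:\nabla u)-\varepsilon r\|\le\nu .
\end{equation}
Hence $\varepsilon\|r\|\lesssim\nu+\|\nabla u\|$. By Step 1,
$$(\Cc:\nabla w,r)=\B(U,(\widetilde w,0))-a(u,\widetilde w)+\mathcal O(h)\|\nabla w\|\,\|r\| .$$
Applying {\bf H3} to $(0,r)$, we obtain $\|r\|\lesssim\nu+\|\nabla u\|+h\|r\|$. The last term can be absorbed.

\emph{Step 3: the displacement.} Testing with $(u,-r)$ gives $a(u,u)+\varepsilon\|r\|^2\le\nu\|\D U\|$. From \eqref{eq:constraint} and $\gamma\varepsilon\le1$,
$$\gamma\|Q(\Cc:\nabla u)\|^2\le\varepsilon\|r\|^2+2\nu\|r\|+\gamma\nu^2 .$$
Thus \eqref{eq:garding} yields $\|\nabla u\|^2\lesssim\nu\|\D U\|+\nu^2+\|u\|^2$. With Step 2, this gives $\|\D U\|\lesssim\nu+\|u\|$.

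\emph{Step 4: duality.} Take $f=u$, and let $V$ attain the infimum in \eqref{eq:kappa}. Then
$$\|u\|^2=\B(U_f-V,U)+\B(V,U)\lesssim\big(\kappa(h)\|\D U\|+\nu\big)\|u\| .$$
Combining this with Step 3 proves \eqref{eq:infsup} for small $h$.
\end{proof}

\subsection{Local regularity}

Let $\Sigma$ be the union of the relative boundaries of the facets. It has dimension $d-2$. Consider balls $B_\rho$ with center in $\overline\Omega$ and radius $\rho\le1$. Such a ball is \emph{regular} if its intersection with $\partial\Omega$ is empty or lies in the relative interior of one facet. In that case $B_\rho\cap\Omega$ is the whole ball or its intersection with a half-space, and it contains a half-ball. Since the facets are finitely many polytopes, there is $c_0>0$ such that a ball with center $x$ is regular whenever $\rho\le c_0\dist(x,\Sigma)$.

For a cutoff $\chi$, $U=(u,r)$ and $V=(w,s)$, we introduce the commutator
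\begin{equation}\label{eq:comm}
\begin{split}
c_\chi(U,V)&=\B(\chi U,V)-\B(U,\chi V)\\
&=\big(\mathbb B(u\otimes\nabla\chi,0),\D V\big)-\big(\mathbb B(w\otimes\nabla\chi,0),\D U\big).
\end{split}
\end{equation}
The next lemma is the classical difference quotient estimate. We prove it to show that {\bf H1} and {\bf H3} suffice, uniformly in $\varepsilon$.

\begin{lemma}\label{lem:H2}
Let $B_\rho$ be regular, and let $\chi\in C_c^\infty(B_\rho)$ be a cutoff of scale $\rho$. Let $U=(u,r)\in H^1(\Omega)^d\times L^2(\Omega)$, with $u=0$ on $\Gamma_D\cap B_\rho$. Suppose that $\B(U,V)=(G,\D V)+(f,w)$ for all $V=(w,s)\in X$ supported in $B_\rho$. Then
$$|\D(\chi U)|_1\lesssim\rho^{-2}\|u\|_{B_\rho}+\rho^{-1}\big(\|\D U\|_{B_\rho}+\|G\|_{B_\rho}\big)+|G|_{1,B_\rho}+\|f\|_{B_\rho}.$$
\end{lemma}

\begin{proof}
Denote the right-hand side by $\Lambda$, and put $\widehat U=(\hat u,\hat r)=\chi U\in X$. By \eqref{eq:comm},
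\begin{equation}\label{eq:loc}
\B(\widehat U,V)=(\widehat G,\D V)+(\hat f,w),\qquad\forall V=(w,s)\in X .
\end{equation}
Here $\widehat G$ and $\hat f$ vanish outside the support of $\chi$, and $\|\D\widehat U\|+|\widehat G|_1+\|\hat f\|\lesssim\Lambda$.

Let $\Delta_t$ be a difference quotient with small step $t$, parallel to the facet met by $B_\rho$. If no facet is met, any direction is allowed. Then $\Delta_t\widehat U\in X$. Summation by parts in \eqref{eq:loc} and the Lipschitz continuity of $\mathbb B$ give
$$\B(\Delta_t\widehat U,V)=(\Delta_t\widehat G,\D V)-(\hat f,\Delta_{-t}w)+\mathcal O(\Lambda)\|\D V\|\lesssim\Lambda\|\D V\| .$$
By {\bf H3}, all tangential derivatives of $\D\widehat U$ are $\mathcal O(\Lambda)$ in $L^2$.

It remains to treat the normal direction $n$. Put $\mathsf N(\alpha,\beta)=(\alpha\otimes n,\beta)$ for $(\alpha,\beta)\in\mathbb R^d\times\mathbb R$, and let $\mathsf S=\mathsf N^T\mathbb B\,\mathsf N$. By \eqref{eq:loc}, the matrix part of $\mathbb B\,\D\widehat U-\widehat G$ has divergence $-\hat f$, and its scalar part vanishes. Therefore $|\mathsf N^T\mathbb B\,\D\widehat U|_1\lesssim\Lambda$. The tangential gradient of $\hat u$ is already bounded in $H^1$, so $|\mathsf S(\partial_n\hat u,\hat r)|_1\lesssim\Lambda$. It thus suffices to show that $|\mathsf S^{-1}|\le M$.

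For $\phi\in C_c^\infty(\Omega)$, consider
$$U_m=\phi\,\big(m^{-1}\alpha\sin(m\,n\cdot x),\ \beta\cos(m\,n\cdot x)\big).$$
In $\B(U_m,V)$, integrate the tangential derivatives of $w$ by parts. Since $H_D$ is compactly embedded in $L^2$, their contribution tends to zero as $m\to\infty$, uniformly for $\|\D V\|\le1$. Up to $o(1)$, what remains is the $L^2$ product of $\phi\cos(m\,n\cdot x)\,\mathsf S(\alpha,\beta)$ with $(\partial_nw,s)$. In the limit, {\bf H3} gives $\|\phi\|\,|(\alpha,\beta)|\le M\|\phi\,\mathsf S(\alpha,\beta)\|$. As $\phi$ is arbitrary, $|\mathsf S^{-1}|\le M$.
\end{proof}

We shall also use the inequality
\begin{equation}\label{eq:sob}
\|w\|_{B_\rho}\lessapprox\rho\|\nabla w\|,\qquad w\in H_D,\quad\rho\ge h .
\end{equation}
For $d=3$ it follows from H\"older's inequality and $H^1\subset L^6$. For $d=2$ use $\|w\|_{L^q}\lesssim\sqrt q\,\|\nabla w\|$ with $q=|\log h|$.

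The following is a discrete counterpart of Lemma \ref{lem:H2}.

\begin{lemma}\label{lem:dH2}
Let $\rho\ge h$, and let $B_{5\rho}$ be regular. Suppose that $Z\in\widetilde X_h$ satisfies $\B(Z,V)=0$ for all $V\in\widetilde X_h$ supported in $B_{5\rho}$. Then, on the concentric ball $B_\rho$,
$$\|(1-Q_0)\D Z\|_{B_\rho}\lessapprox\frac h\rho\,\|\D Z\|_{B_{5\rho}} .$$
\end{lemma}

\begin{proof}
Normalize $\|\D Z\|_{B_{5\rho}}=1$. Choose cutoffs of scale $\rho$ such that $\chi\in C_c^\infty(B_{3\rho})$ equals $1$ on $B_{2\rho}$, and $\psi\in C_c^\infty(B_{4\rho})$ equals $1$ on $B_{3\rho}$. Define $E\in X$ by
$$\B(E,V)=\B(Z,\psi V),\qquad\forall V\in X .$$
By {\bf H3} and \eqref{eq:sob}, $\|\D E\|\lessapprox1$.

Let $z$ be the first component of $Z$. Put $\bar z=0$ if $\Gamma_D$ meets $B_{3\rho}$; otherwise let $\bar z$ be the mean of $z$ on $B_{5\rho}\cap\Omega$. The Friedrichs or Poincar\'e inequality gives $\|z-\bar z\|_{B_{5\rho}}\lesssim\rho$. The pair $U=Z-(\bar z,0)-E$ solves the homogeneous continuous equation in $B_{3\rho}$. Lemma \ref{lem:H2} and \eqref{eq:sob} give
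\begin{equation}\label{eq:U}
|\D(\chi U)|_1\lessapprox\rho^{-1}.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\|\D(\chi E)\|\lessapprox h/\rho .
\end{equation}
On cells meeting $B_\rho$ we have $\D Z=\D(\chi U)+\D(\chi E)$. The lemma therefore follows from \eqref{eq:U}, \eqref{eq:claim} and the Poincar\'e inequality on cells.

To prove the claim, write $\chi E=\chi(Z-(\bar z,0))-\chi U$. Its first component is continuous. Lemma \ref{lem:super}, \eqref{eq:approx} and \eqref{eq:U} show that
$$\|\D(1-\Pi_h)(\chi E)\|\lessapprox h/\rho .$$
By \eqref{eq:infsup}, applied to $\Pi_h(\chi E)$, it remains to prove $|\B(\chi E,V)|\lessapprox h/\rho$ for $V\in\widetilde X_h$ with $\|\D V\|=1$. Since $\psi\chi=\chi$,
$$\B(\chi E,V)=\B(Z,\chi V)+c_\chi(E,V).$$
The first term equals $\B(Z,(1-\Pi_h)(\chi V))$. It has the required bound by Lemma \ref{lem:super} and \eqref{eq:sob}.

For the second term, \eqref{eq:comm} gives $c_\chi(V',V)=(G,\D V')+(f,w')$ for all $V'=(w',s')$. Here $G$ and $f$ are supported in $B_{3\rho}$, and by \eqref{eq:sob}
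$$\|G\|+\rho|G|_1+\rho\|f\|\lessapprox1 .$$
Let $Y\in X$ solve $\B(Y,\cdot)=c_\chi(\cdot,V)$. Then $\|\D Y\|\lessapprox1$, and Lemma \ref{lem:H2} gives $|\D(\psi Y)|_1\lessapprox\rho^{-1}$. Since $\Pi_h(\psi Y)$ is supported in $B_{5\rho}$,
$$|c_\chi(E,V)|=|\B(E,Y)|=|\B(Z,\psi Y)|=|\B(Z,(1-\Pi_h)(\psi Y))|\lessapprox h/\rho .$$
This proves \eqref{eq:claim}.
\end{proof}

\subsection{An $L^4$ estimate without global regularity}

Put $E_0=\Pi_h(y,p)-(y,p)$. By \eqref{eq:approx}, \eqref{eq:mean} and {\bf A1},
\begin{equation}\label{eq:E0}
\|\D E_0\|_\infty\lesssim h,\qquad Q_0\D E_0=0 .
\end{equation}
By Lemma \ref{lem:infsup}, there is a unique $E_1\in\widetilde X_h$ with
\begin{equation}\label{eq:E1}
\B(E_0+E_1,V)=0,\qquad\forall V\in\widetilde X_h ,
\end{equation}
and $\|\D E_1\|\lesssim h$. Because $\D E_0$ has zero cell means, a duality argument involves only the oscillation of the dual solution within cells. Lemma \ref{lem:dH2} controls this oscillation away from $\Sigma$. No estimate is needed at $\Sigma$, since it has codimension two.

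\begin{lemma}\label{lem:L4}
The numbers $e_K=\|\D E_1\|_{\infty,K}$ satisfy
$$\max_Ke_K\lessapprox h^{2-d/2},\qquad\sum_{K\in\mathcal T_h}h^de_K^4\lessapprox h^4 .$$
\end{lemma}

\begin{proof}
Let $S$ be a union of $n\ge1$ cells. Define $Z\in\widetilde X_h$ by $\B(Z,V)=(\D E_1,\D V)_S$ for all $V\in\widetilde X_h$. Then $\|\D Z\|\lesssim\|\D E_1\|_S$. By \eqref{eq:E1}, \eqref{eq:E0} and the Lipschitz continuity of $\mathbb B$,
\begin{equation}\label{eq:dual}
\begin{split}
\|\D E_1\|_S^2&=-\big(\D E_0,(1-Q_0)(\mathbb B\,\D Z)\big)\\
&\lesssim h\|(1-Q_0)\D Z\|_{L^1(\Omega)}+h^2\|\D Z\| .
\end{split}
\end{equation}

Let $\sigma_0=\dist(\cdot,S\cup\Sigma)$ and $\sigma=h+\sigma_0$. Fix $c>0$ so small that the ball with center $x$ and radius $10c\sigma_0(x)$ is regular and disjoint from $S$, with $c\le1/20$. By Vitali's lemma, the set $\{\sigma_0\ge h/c\}$ is covered by balls with centers $x_i$ in this set and radii $c\sigma_0(x_i)$, whose fivefold dilates have bounded overlap. Apply Lemma \ref{lem:dH2} on each ball. On the rest of $\Omega$ we have $\sigma\lesssim h$. Summing gives
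\begin{equation}\label{eq:weighted}
\|\sigma(1-Q_0)\D Z\|\lessapprox h\|\D Z\| .
\end{equation}

For $t\ge h$, the set $\{x\in\Omega;\ \sigma_0(x)<t\}$ has measure at most
$$C\big(t^2+\min(1,nt^d)\big)\lesssim n^{2/d}t^2 .$$
Summation over dyadic values of $t$ yields $\|\sigma^{-1}\|\lessapprox n^{1/d}$. Now \eqref{eq:dual}, \eqref{eq:weighted} and the Cauchy--Schwarz inequality give
$$\|\D E_1\|_S\lessapprox h^2n^{1/d}.$$

Arrange the numbers $e_K$ in decreasing order $e_1\ge e_2\ge\cdots$, and let $S$ consist of the first $n$ cells. Then $nh^de_n^2\lesssim\|\D E_1\|_S^2$, so
$$e_n\lessapprox h\,(nh^d)^{1/d-1/2}.$$
The case $n=1$ is the first assertion. There are $\mathcal O(h^{-d})$ cells and $4/d-2>-1$, so $\sum_nh^d(nh^d)^{4/d-2}\lesssim1$. This gives the second.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Existence, uniqueness and error estimates}

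For $\zeta\in X_h$, let $\mathcal F(\zeta)\in X_h'$ be the derivative of $\Lg_h$ at $(I_hy,Qp)+\zeta$. The scheme is the equation $\mathcal F(\zeta)=0$. Define $\mathcal A:X_h\to X_h'$ by $\langle\mathcal A\eta,\eta'\rangle=\B(\bar J\eta,\bar J\eta')$. By \eqref{eq:infsup} and \eqref{eq:equiv}, $\|\mathcal A^{-1}\|\lesssim1$.

\begin{lemma}\label{lem:hess}
If $\|\D\zeta\|_\infty$ is sufficiently small, then $\mathcal F$ is defined and continuously differentiable near $\zeta$. For $\eta,\eta'\in X_h$,
\begin{align}
|\langle(\mathcal F'(\zeta)-\mathcal A)\eta,\eta'\rangle|&\lesssim\sum_K\big(h+\|\D\zeta\|_{\infty,K}\big)\|\D\eta\|_K\|\D\eta'\|_K,\label{eq:hess}\\
|\langle\mathcal F(0),\eta\rangle-\B(E_0,\bar J\eta)|&\lesssim h\|\D E_0\|\,\|\D\eta\| .\label{eq:cons}
\end{align}
\end{lemma}

\begin{proof}
Put $(v,q)=(I_hy,Qp)+\zeta$ and $\omega_K=h+\|\D\zeta\|_{\infty,K}$. Then $\|\nabla v-\bar F\|_{\infty,K}\lesssim\omega_K$, and Lemma \ref{lem:der} gives
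\begin{equation}\label{eq:close}
\|\nabla(\J(v)-y)\|_{\infty,K}+\|q-p\|_{\infty,K}\lesssim\omega_K .
\end{equation}
Thus the arguments of $\Phi$ remain in a fixed compact subset of its domain.

For $\eta=(w,s)$ and $\eta'=(w',s')$, put
$$V=(\J'(v)w,s),\qquad V'=(\J'(v)w',s'),\qquad z=\J''(v)[w,w'].$$
Since $z\in H_D$, the equilibrium equation gives $\ell(z)=(\partial_F\Phi(\nabla y,p),\nabla z)$. By the chain rule,
\begin{equation}\label{eq:chain}
\begin{split}
\Lg_h''(v,q)[\eta,\eta']&=\big(\Phi''(\nabla\J(v),q)\D V,\D V'\big)\\
&\quad+\big(\partial_F\Phi(\nabla\J(v),q)-\partial_F\Phi(\nabla y,p),\nabla z\big).
\end{split}
\end{equation}
We apply \eqref{eq:close} and Lemma \ref{lem:der} on each cell. Replacing $\Phi''$ by $\mathbb B$, and $V,V'$ by $\bar J\eta,\bar J\eta'$, changes the first term by $\mathcal O(\omega_K)\|\D\eta\|_K\|\D\eta'\|_K$. The second term, which comes from the curvature of the trial manifold, has the same bound. This proves \eqref{eq:hess}.

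For $\zeta=0$ we have $F_K(I_hy)=\bar F|_K$ by \eqref{eq:mean}. Hence $(\J(v),q)=(y,p)+E_0$. Since $\Lg'(y,p)[V]=0$, Taylor's formula gives
$$\langle\mathcal F(0),\eta\rangle=\B(E_0,V)+\mathcal O\big(\|\D E_0\|_\infty\|\D E_0\|\,\|\D V\|\big).$$
Now \eqref{eq:cons} follows from \eqref{eq:E0} and $\|\D(V-\bar J\eta)\|\lesssim h\|\D\eta\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
Let $\mathcal K(\zeta)=\zeta-\mathcal A^{-1}\mathcal F(\zeta)$. By \eqref{eq:hess}, there is $\delta>0$ such that, for small $h$, we have $\|\mathcal K'\|\le1/2$ in the norm of $X$ on the convex set
$$\mathcal U=\{\zeta\in X_h;\ \|\D\zeta\|_\infty\le2\delta\}.$$
So $\mathcal F$ has at most one zero in $\mathcal U$. Since $\|\nabla(I_hy-y)\|_\infty+\|Qp-p\|_\infty\lesssim h$, this gives the uniqueness in (i).

Put $\zeta_1=\bar J^{-1}E_1\in X_h$. By \eqref{eq:equiv}, $\|\D\zeta_1\|_{\infty,K}\sim e_K$, so $\zeta_1\in\mathcal U$ by Lemma \ref{lem:L4}. Write
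$$\mathcal F(\zeta_1)=\big(\mathcal F(0)+\mathcal A\zeta_1\big)+\int_0^1\big(\mathcal F'(t\zeta_1)-\mathcal A\big)\zeta_1\,\mathrm dt .$$
The first bracket is $\mathcal O(h^2)$ by \eqref{eq:cons} and \eqref{eq:E1}. For the integral use \eqref{eq:hess} and Lemma \ref{lem:L4}. We obtain
$$\|\mathcal F(\zeta_1)\|_{X_h'}\lesssim h^2+\Big(\sum_Kh^de_K^4\Big)^{1/2}\lessapprox h^2 .$$

Thus $\theta=\|\D(\mathcal K(\zeta_1)-\zeta_1)\|\lessapprox h^2$. Every $\zeta$ in the closed ball of radius $2\theta$ about $\zeta_1$ in $X_h$ satisfies
$$\|\D\zeta\|_\infty\lesssim\max_Ke_K+h^{-d/2}\theta\lessapprox h^{2-d/2}.$$
As $d\le3$, this ball lies in $\mathcal U$ for small $h$. It is therefore mapped into itself by $\mathcal K$, and it contains a fixed point $\zeta_h$. Together with \eqref{eq:close}, this proves (i).

Since $0\in\mathcal U$, the contraction property and \eqref{eq:cons} give
$$\|\D\zeta_h\|\le2\|\D\mathcal K(0)\|\lesssim\|\D E_0\| .$$
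By Lemmas \ref{lem:JA} and \ref{lem:der}, $\|\nabla(\J(v_h)-\J(I_hy))\|\lesssim\|\D\zeta_h\|$. Hence the error in (ii) is at most $C\|\D E_0\|$, and \eqref{eq:approx} completes the proof.
\end{proof}

\subsection{Equality of the Morse indices}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Put $\B_h=\Lg_h''(v_h,p_h)$ and $\omega=h+\|\D\zeta_h\|_\infty\lessapprox h^{2-d/2}$. By \eqref{eq:hess},
\begin{equation}\label{eq:pert}
|\B_h(\eta,\eta')-\B(\bar J\eta,\bar J\eta')|\lesssim\omega\|\D\eta\|\,\|\D\eta'\| .
\end{equation}
In particular, $\B_h$ is uniformly invertible on $X_h$.

\emph{Step 1: lower bounds.} Choosing $s=\gamma\,\Cc:\nabla w$ in \eqref{eq:E}, and using {\bf H2}, gives
\begin{equation}\label{eq:lowE}
\E(w)\ge M^{-1}\|\nabla w\|^2-M\|w\|^2 .
\end{equation}
For $w\in W_{h,D}$, put $u=J_{\bar F}w$ and choose $s=\gamma Q(\Cc:\nabla u)$ in the definition of $\E_h$. We have $2\gamma-\varepsilon\gamma^2\ge\gamma$. So \eqref{eq:pert}, \eqref{eq:garding} and \eqref{eq:equiv} give, for small $h$,
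\begin{equation}\label{eq:lowEh}
\E_h(w)\ge(2M)^{-1}\|\nabla u\|^2-M\|u\|^2-C\omega\|\nabla w\|^2\ge-2M\|w\|^2 .
\end{equation}
By \eqref{eq:lowE} and Rellich's theorem, $\E$ is a closed form with discrete spectrum. The Morse index of each form is the number of its negative eigenvalues.

\emph{Step 2: solution operators.} For $f\in L^2(\Omega)^d$, let $\mathcal Gf$ be the first component of $U_f$. Let $\mathcal G_hf$ be the first component of the solution $\eta\in X_h$ of
$$\B_h(\eta,(w',s'))=(f,w'),\qquad\forall(w',s')\in X_h .$$
Both operators are compact and self-adjoint in $L^2$.

The function $\mathcal Gf$ lies in the domain of $\E$, and the associated bilinear form satisfies $\E(\mathcal Gf,w)=(f,w)$ on that domain. Hence an eigenfunction of $\mathcal G$ with eigenvalue $\lambda\ne0$ is one of $\E$ with eigenvalue $1/\lambda$. Conversely, let $u$ be an eigenfunction of $\E$ with eigenvalue $\mu$. Then $(f,u)=\E(\mathcal Gf,u)=\mu(f,\mathcal Gu)$ for all $f$, so $u=\mu\mathcal Gu$. Thus no $\mu_i$ vanishes, and the $\mu_i^{-1}$ are exactly the nonzero eigenvalues of $\mathcal G$, with multiplicities. The same argument applies to $\E_h$ and $\mathcal G_h$.

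By \eqref{eq:pert} and \eqref{eq:equiv},
$$|\B(U_f-\bar J\eta,V)|\lesssim\omega\|f\|\,\|\D V\|,\qquad\forall V\in\widetilde X_h .$$
Then \eqref{eq:infsup} and \eqref{eq:kappa} give $\|\D(U_f-\bar J\eta)\|\lesssim(\kappa(h)+\omega)\|f\|$. Using \eqref{eq:equiv} once more, we find
$$\|\mathcal G-\mathcal G_h\|\le\varrho(h):=C\big(\kappa(h)+h^{1/4}\big).$$

\emph{Step 3: counting.} For each operator, list the negative eigenvalues in increasing order and the positive ones in decreasing order, padding the lists with zeros. By the min--max principle, corresponding entries differ by at most $\varrho(h)$. By \eqref{eq:lowE} and \eqref{eq:lowEh}, neither operator has an eigenvalue in $(-1/(2M),0)$. Once $\varrho(h)<1/(2M)$, the two operators therefore have the same number of negative eigenvalues. The estimate for $\mu_{i,h}^{-1}-\mu_i^{-1}$ follows.
\end{proof}

\section{Comparison with linear interpolation}\label{sec:compare}

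The customary tests for spurious instabilities use homogeneous deformations \cite{WR,A05}. For these, the scheme needs no restriction on the mesh size. Conditions {\bf H1}--{\bf H3} are not assumed in this section.

\begin{proposition}\label{prop:hom}
Let $(y,p)$ be an equilibrium with $\nabla y=F$ constant and $p\in P_h$. On every mesh, $(y,p)$ solves \eqref{eq:scheme}, and $\E_h(w)=\E(J_Fw)$ for $w\in W_{h,D}$. In particular, the discrete Morse index does not exceed the continuous one.
\end{proposition}

\begin{proof}
Lemma \ref{lem:JA}, and Lemma \ref{lem:der} with $\vartheta=0$, give $\J(y)=y$ and $\J'(y)=J_F$. Hence $(y,p)$ is a discrete solution. By \eqref{eq:chain}, $\Lg_h''(y,p)[\eta,\eta']=\B(\bar J\eta,\bar J\eta')$. By \eqref{eq:div}, $\Cc:\nabla J_Fw\in P_h$, so the suprema over $P_h$ and $L^2(\Omega)$ coincide. Finally, $J_F$ is injective.
\end{proof}

Now let $k=1$, and replace $\J$ by a \emph{linear} map $L:W_h^d\to W^{1,\infty}(\Omega)^d$. We assume only that $L$ acts cell by cell and preserves affine maps, the DoFs and homogeneous boundary values. The choice $L=\mathrm{id}$ is the direct extension of \cite{ZZZM}. The choice $L=J_I$ gives a divergence-free Stokes element.

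Consider a clamped incompressible neo-Hookean body:
$$\Gamma_D=\partial\Omega,\quad\Psi(F)=\tfrac12|F|^2,\quad\Theta=\log,\quad\varepsilon=0,\quad\ell=0 .$$
If $\det F=1$ and $p$ is constant, then $(Fx,p)$ is an equilibrium for $y_D=Fx$. It also solves the scheme based on $L$.

\begin{proposition}\label{prop:nogo}
There are matrices $F_1,\dots,F_{d^2}$ of determinant one and a number $p_*$, depending only on $d$, with the following property. For every such $L$ and all sufficiently small $h$, there is $j$ such that the scheme based on $L$ has Morse index at least $ch^{-d}$ at $(F_jx,p)$ for every $p>p_*$. Here $c>0$ depends only on $\Omega$ and the mesh constants. At all these states, the continuous problem and the scheme \eqref{eq:scheme} are stable.
\end{proposition}

\begin{proof}
For $z\in H_0^1(\Omega)^d$ we have $\int_\Omega\tr((\nabla z)^2)=\|\dv z\|^2$. Taking $z=F^{-1}w$, we get
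$$a(w,w)=\|\nabla w\|^2-p\,\|\tr(F^{-1}\nabla w)\|^2,\qquad w\in H_0^1(\Omega)^d .$$
So $\E(w)=\|\nabla w\|^2$ wherever it is finite. Stability of \eqref{eq:scheme} follows from Proposition \ref{prop:hom}.

The matrices of determinant one span $\mathbb R^{d\times d}$. Choose $F_1,\dots,F_{d^2}$ among them so that their inverses form a basis. Then there is $C_d$ with
$$|G|^2\le C_d\sum_j\big(\tr(F_j^{-1}G)\big)^2,\qquad G\in\mathbb R^{d\times d}.$$
Put $p_*=d^2C_d$.

For an interior vertex $i$, let $\varphi_i\in W_h$ be its dual basis function, and put $w_i=L(\varphi_i\alpha)$ with a fixed unit vector $\alpha$. This field is nonzero and is supported on the cells containing $i$. All its face means vanish, so $Q_0\nabla w_i=0$. It therefore satisfies the linearized discrete constraint for every $F$.

For each $i$ there is $j$ with $\|\nabla w_i\|^2\le p_*\|\tr(F_j^{-1}\nabla w_i)\|^2$. For that $j$ and $p>p_*$ we have $a(w_i,w_i)<0$. One value of $j$ serves a fraction at least $d^{-2}$ of the interior vertices. Among these, choose at least $ch^{-d}$ vertices no two of which share a cell. The form $a$ is negative definite on the span of the corresponding $w_i$.
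\end{proof}

\begin{remark}
Adding a term $\frac\lambda2\Theta(\det F)^2$ with fixed $\lambda\ge0$ to the energy only replaces $p_*$ by $p_*+\lambda$. Proposition \ref{prop:nogo} concerns one pressure per cell and $\Theta=\log$. Particular problems can be repaired by another $\Theta$ or by more pressure unknowns. Theorem \ref{thm:main} requires no such problem-dependent choice.
\end{remark}

\section{Conclusion}

Making the finite element interpolant depend on the mean deformation gradient gives a parameter-free VEM for finite elasticity, of any order, in two and three dimensions. It converges optimally up to the incompressible limit and reproduces the Morse index of the exact equilibrium. Its displacement DoFs are the usual ones, with face means added at the lowest order. At that order, no linear interpolation avoids spurious instabilities for all problems.

The analysis assumes quasi-uniform meshes, exact integration and a $W^{2,\infty}$ equilibrium. Thus the linearized problem may have corner singularities, but the equilibrium itself may not. Condition {\bf H3} excludes the critical loads themselves, as well as the fully clamped incompressible body, whose pressure is not unique. We report no computations, and the effect of quadrature remains to be studied.

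\end{document}
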